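\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\M{\mathcal M}

\begin{document}
\title[Sharp near field asymptotics for the PME]{Sharp near field asymptotics for the porous medium equation on the half-line and in half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cort\'azar, Quir\'os and Wolanski showed that a nonnegative compactly supported solution of $u_t=(u^m)_{xx}$, $m>1$, on the half-line with zero boundary data differs from the dipole with the same first moment by $o\big(t^{-(2m+1)/(2m^2)}(1+x)^{1/m}\big)$. This leaves open the true size of the error, and the behavior of other solutions. We find the exact order of the error for every nonnegative datum with finite first moment and every $t>0$. In the near field the relative error is comparable to an explicit truncated moment of the datum, with constants depending only on $m$, and a corresponding estimate for $u^m$ holds on the whole half-line. The rate is $1/t$ if and only if the moment of order $2m+1$ is finite, and then the error is a time shift to leading order. We also obtain near field estimates with optimal exponents for sign-changing data, in half-spaces of any dimension.
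\end{abstract}

\maketitle

\section{Introduction}

We study how fast the solutions of the porous medium equation (PME)
\begin{equation}\label{eq:main}
u_t=(u^m)_{xx}\quad\text{in }\R_+\times\R_+,\qquad u(0,t)=0,\qquad u(\cdot,0)=u_0,
\end{equation}
with $m>1$, approach their asymptotic profile. The first moment $M=\int_0^\infty xu_0\,dx$ is an invariant of the flow. When $M>0$ the profile is the \emph{dipole} of Barenblatt and Zel'dovich \cite{BZ},
\begin{equation}\label{eq:dipole}
D_M(x,t)=x^{\frac1m}\Big(\frac\kappa t\big(s_M(t)^b-x^b\big)\Big)_+^{\frac1{m-1}},\qquad s_M(t)=\xi_1(M^{m-1}t)^\beta.
\end{equation}
Here $\beta=\frac1{2m}$, $b=\frac{m+1}m$, $\kappa=\frac{m-1}{2m(m+1)}$, and $\xi_1=\xi_1(m)$ is such that $D_M$ has first moment $M$. We also put $\alpha=\frac1m$ and $\gamma=\alpha+\frac\beta m$.

For integrable compactly supported data, Kamin and V\'azquez \cite{KV} proved that $u-D_M=o(t^{-\alpha})$ uniformly, and they located the free boundary using \cite{EV}. In the \emph{near field}, $x=o(t^\beta)$, the dipole itself is $o(t^{-\alpha})$. This region was treated by Cort\'azar, Quir\'os and Wolanski \cite{CQW}, who showed that if moreover $u_0\ge0$, then
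\begin{equation}\label{eq:CQW}
\lim_{t\to\infty}t^\gamma\sup_{x>0}\frac{|u(x,t)-D_M(x,t)|}{(1+x)^{1/m}}=0.
\end{equation}
This limit comes with no rate, and it does not control $u/D_M$ up to $x=0$. As far as we know, it is the best near field result available for \eqref{eq:main}.

Our first theorem gives the size of the error in terms of
\[
\omega(t)=\frac1M\int_0^\infty xu_0(x)\min\Big\{1,\Big(\frac x{s_M(t)}\Big)^{2m}\Big\}\,dx.
\]

\begin{teo}\label{thm:1}
Let $u_0\ge0$ have first moment $M\in(0,\infty)$. There are constants $c,C>0$ and $\delta\in(0,1)$, depending only on $m$, such that for all $t>0$
\begin{gather}
c\,\omega(t)\le1-\frac{u(x,t)}{D_M(x,t)}\le C\omega(t)\qquad\text{if }0<x\le\delta s_M(t),\label{eq:near}\\
c\,\omega(t)\le\frac{t\,s_M(t)}M\,\sup_{x>0}\frac{|u^m(x,t)-D_M^m(x,t)|}x\le C\omega(t),\label{eq:global}\\
c\,\omega(t)\le\frac1M\int_0^\infty x\,|u(x,t)-D_M(x,t)|\,dx\le C\omega(t).\label{eq:L1}
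\end{gather}
\end{teo}

\noindent\emph{Remarks.} (a) We have $\omega(t)\to0$, $m\gamma=1+\beta$ and $|u-D_M|^m\le|u^m-D_M^m|$. Hence \eqref{eq:global} implies \eqref{eq:CQW}, with $x$ in place of $1+x$, and without assuming that $u_0$ is integrable or compactly supported.

\noindent(b) The function $t\omega(t)$ is nondecreasing, and it is bounded if and only if $\int x^{2m+1}u_0<\infty$. So no nonnegative solution converges faster than $1/t$. If $u_0(x)\sim x^{-2-a}$ at infinity, then $\omega$ is of order $t^{-a/(2m)}$, $t^{-1}\log t$ or $t^{-1}$ according as $0<a<2m$, $a=2m$ or $a>2m$. In general $\omega$ may decay arbitrarily slowly.

\medskip

When the rate is $1/t$ we identify the next term. We also obtain the exact rate in \eqref{eq:CQW} for each of the solutions considered in \cite{CQW}.

\begin{teo}\label{thm:2}
Let $u_0$ be as in Theorem~\ref{thm:1}.

\noindent{\rm(i)} If $\int x^{2m+1}u_0<\infty$, there is $\tau_*>0$, comparable to $M^{-m}\int x^{2m+1}u_0$ with constants depending only on $m$, such that
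\[
\lim_{t\to\infty}t^{2+\beta}\sup_{x>0}\frac{|u^m(x,t)-D_M^m(x,t+\tau_*)|}x=0.
\]
In particular, $u=\big(1-\gamma\tau_*/t+o(1/t)\big)D_M$ in the near field.

\noindent{\rm(ii)} If $u_0$ has bounded support, there are $c,C>0$, depending on $m$ and $u_0$, such that for large $t$ we have $D_{M-C/t}\le u\le D_{M+C/t}$ and
\[
c\,t^{-\min\{1,\frac1{m-1}\}}\le t^\gamma\sup_{x>0}\frac{|u-D_M|}{(1+x)^{1/m}}\le t^\gamma\sup_{x>0}\frac{|u-D_M|}{x^{1/m}}\le C\,t^{-\min\{1,\frac1{m-1}\}}.
\]
\end{teo}

Finally, we drop the restrictions on the sign and on the dimension. Let $H=\{x\in\R^N:x_1>0\}$ and $B_R=\{x\in H:|x|<R\}$, write $u^m$ for $|u|^{m-1}u$, and consider
\begin{equation}\label{eq:H}
u_t=\Delta u^m\ \text{ in }H\times\R_+,\qquad u=0\ \text{ on }\partial H\times\R_+,\qquad u(\cdot,0)=u_0.
\end{equation}
The exponents are now $\beta=1/((N+1)(m-1)+2)$, $\alpha=(N+1)\beta$ and $\gamma=\alpha+\frac\beta m$. Hulshof and V\'azquez \cite{HV} proved that for each $M>0$ there is a solution $D_M=t^{-\alpha}F_M(x/t^\beta)$ of the equation and the boundary condition, with $\int_Hx_1D_M=M$, whose profile is nonnegative, continuous and compactly supported in $\overline H$. This is all that we take from \cite{HV}. Set
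\[
\rho_M=\sup\Big\{\rho>0:\inf_{\xi\in B_\rho}F_M^m(\xi)/\operatorname{dist}(\xi,\partial H)>0\Big\}.
\]
We will see that $\rho_M>0$. If $N=1$, then $\rho_Mt^\beta=s_M(t)$.

\begin{teo}\label{thm:3}
Let $N\ge1$, $\int_Hx_1|u_0|<\infty$ and $M=\int_Hx_1u_0>0$. Put $\ell=2m$ if $N=1$, and $\ell=1$ if $N\ge2$. For every $\rho\in(0,\rho_M)$ there is $C=C(m,N,\rho,u_0)$ such that, for large $t$,
\[
\sup_{x\in B_{\rho t^\beta}}\Big|\frac{u(x,t)}{D_M(x,t)}-1\Big|\le C\,\Omega(t),\qquad\Omega(t)=\int_Hx_1|u_0(x)|\min\Big\{1,\frac{|x|}{t^\beta}\Big\}^\ell dx.
\]
For compactly supported data this gives the rate $t^{-1}$ if $N=1$ and $t^{-\beta}$ if $N\ge2$, and neither can be improved.
\end{teo}

Unlike Theorem~\ref{thm:1}, this is only an upper bound, and it stays away from the free boundary.

The proofs rest on comparison of Green potentials. This tool goes back to Pierre \cite{P}, and Kim and McCann \cite{KM} used it to get sharp rates for fast diffusion. Comparison of integrated solutions with time shifts of a self-similar one appears in \cite{V83}. Here we compare with an \emph{average} of time shifts, which is possible by convexity. On the half-line we then pass from potentials to point values through an Aronson--B\'enilan estimate \cite{AB}. For Theorem~\ref{thm:3} we build barriers by perturbing the dipole, as in \cite{CQW}, but at the level of potentials. Section~\ref{sect:prelim} collects the tools. Sections~\ref{sect:above} and~\ref{sect:below} bound the error from above and from below, and prove Theorems~\ref{thm:1} and~\ref{thm:2}. Theorem~\ref{thm:3} is proved in Section~\ref{sect:H}.

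Rates of convergence to the dipole are known for the heat equation \cite{CGQ,V17}. For the PME, the linear stability of the dipole was studied in \cite{MH}. Sharp rates and higher order terms are known on the whole line \cite{A} and in bounded domains \cite{JRX}.

\section{Preliminaries}\label{sect:prelim}

In this section $N\ge1$. We keep $b=1+\frac1m$, and write
\[
\sigma=1-\tfrac1m,\qquad\|v\|=\int_Hx_1|v|\,dx,\qquad[v]=\sup_H\frac{|v|}{x_1}.
\]
We use the following standard facts; see \cite{Vbook}. For $u_0\in C_c^\infty(H)$, the solution of \eqref{eq:H} is the restriction of the solution of the Cauchy problem with odd datum. It is continuous, has compact support at each time, and conserves $\int x_1u$. For two solutions, Kato's inequality shows that $\|(u-v)_+(t)\|$ is nonincreasing. This defines the solution by density whenever $\|u_0\|<\infty$. By Lemma~\ref{lem:bounds} below and local regularity theory, such solutions are continuous for $t>0$, with $\nabla u^m\in L^2_{\rm loc}(\overline H\times\R_+)$. If $u\ge0$, then
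\begin{equation}\label{eq:BC}
t\mapsto t^{1/(m-1)}u(x,t)\quad\text{is nondecreasing}.
\end{equation}
The dipoles are related by $D_{\lambda M}(x,t)=\lambda D_M(x,\lambda^{m-1}t)$, so $D_M$ is nondecreasing in $M$. The scaling
\begin{equation}\label{eq:scaling}
u\mapsto T^\alpha u(T^\beta x,Tt)
\end{equation}
preserves the equation, the norm $\|\cdot\|$ and $D_M$.

Let $G$ be the Green operator of $H$. If $N=1$, then $Gv(x)=\int_0^\infty\min\{x,y\}v(y)\,dy$. We will often regard functions on $H$ as functions of $X=(z,x_2,\dots,x_N)\in\R^{N+2}$, where $z\in\R^3$ and $|z|=x_1$. Then $\Delta_x(x_1f)=x_1\Delta_Xf$ and $dX=4\pi x_1^2\,dx$. Thus $Gv/x_1$ is the Newtonian potential in $\R^{N+2}$ of $v/|z|$, a function with $L^1$ norm $4\pi\|v\|$. Splitting this potential at distance $r$ gives
\begin{equation}\label{eq:G}
\frac{|Gv(x)|}{x_1}\le Cr^b\sup_{|y-x|<r}\frac{|v(y)|}{y_1^{1/m}}+Cr^{-N}\|v\|.
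\end{equation}
Let $\Pi(x)=c_Nx_1|x|^{-N}$ be the Poisson kernel with pole at $0$; for $N=1$, $\Pi=1$. If $v$ vanishes outside $B_R$, the mean value theorem gives
\begin{equation}\label{eq:far}
\Big|Gv(x)-\Pi(x)\int_Hy_1v\Big|\le C\,\frac{\Pi(x)}{|x|}\int_Hy_1|y||v|,\qquad|x|\ge2R.
\end{equation}

The potential $P=Gu$ of a solution satisfies $P_t=-u^m=(\Delta P)^m$. This equation has an elementary comparison principle.

\begin{lema}\label{lem:comp}
Let $P_1,P_2\in C(\overline H\times[t_0,t_1])$ vanish on $\partial H$ and be independent of $t$ for large $|x|$. Assume that $\partial_tP_i$ and $\Delta P_i$ are continuous in $H\times(t_0,t_1]$, with $\partial_tP_1\le(\Delta P_1)^m$ and $\partial_tP_2\ge(\Delta P_2)^m$. Let $S\in C(\overline H)$ be nonnegative and superharmonic. If $P_1\le P_2+S$ at time $t_0$, the same holds on $[t_0,t_1]$.
\end{lema}
\begin{proof}
Otherwise, for some $\ep>0$, the function $P_1-P_2-S-\ep(t-t_0)$ has a positive maximum in $H\times(t_0,t_1]$. At that point $\partial_tP_1>\partial_tP_2$, so $\Delta P_1>\Delta P_2$ nearby. Then $P_1-P_2-S$ is strictly subharmonic near a spatial maximum, which is impossible.
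\end{proof}

Applying this to smooth data and passing to the limit, we get
\begin{equation}\label{eq:Gdiff}
|Gu(t)-Gv(t)|\le G|u_0-v_0|\quad\text{a.e.}
\end{equation}
We also need some uniform bounds. The first of them is proved by the Green function method of \cite{BV}.

\begin{lema}\label{lem:bounds}
If $\|u_0\|\le A$, then $[u^m(t)]\le Ct^{-1-N\beta}$ and $[Gu(t)]\le Ct^{-N\beta}$, with $C=C(m,N,A)$. If moreover $u_0=0$ outside $B_R$, then $u(t)=0$ outside $B_{C(R+t^\beta)}$.
\end{lema}
\begin{proof}
By comparison and density we may take $0\le u_0\in C_c^\infty(H)$. Comparison with a stationary solution $(Cx_1)^{1/m}$ shows that $[u^m(1)]<\infty$. By \eqref{eq:BC}, $c\,u^m(1)\le\int_1^2u^m\le Gu(1)$. Hence \eqref{eq:G} gives
\[
c\,[u^m(1)]\le[Gu(1)]\le C[u^m(1)]^{1/m}+CA.
\]
This proves the first two bounds for $t=1$, and \eqref{eq:scaling} extends them to all $t$.

Let $r(t)\ge R$ be the least radius such that $u=0$ outside $B_{r(t)}$ up to time $t$. Comparison with plane travelling waves gives $r(0^+)=R$ and
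\[
r(2t)-r(t)\le C\big(t\sup u(t)^{m-1}\big)^{1/2}\le Cr(t)^{1-b/2}t^{\beta b/2}.
\]
Thus $r(2t)^{b/2}\le r(t)^{b/2}+Ct^{\beta b/2}$, and we sum over dyadic times.
\end{proof}

Since $GD_M$ is nonincreasing in $t$ and tends to $M\Pi$ as $t\to0$, we also have
\begin{equation}\label{eq:GD}
GD_M(x,t)\le M\Pi(x),\quad\text{with equality for }|x|\ge Ct^\beta.
\end{equation}

\section{Control from above}\label{sect:above}

Here we prove the upper bounds in Theorem~\ref{thm:1}. In this section and the next one, $N=1$, $u_0\ge0$, $D=D_M$ and $s=s_M(t)$. Constants depend only on $m$ unless we say otherwise. Set $w=u/x^{1/m}$ and $d=D/x^{1/m}$. From \eqref{eq:dipole} we get $(d^m)_x=-\beta D/t$. Hence the mass $\mu(t)=\int_0^\infty D\,dx$ and $d_0(t)=d(0,t)$ satisfy
\begin{equation}\label{eq:d0}
\mu(t)=\frac{c_*M}s,\qquad d_0^m=\frac{\beta\mu}t=-\mu',\qquad c_*=c_*(m).
\end{equation}

The function $w$ solves the radial PME in a noninteger dimension; for changes of dimension of this kind see \cite{ISV}. The computation of Aronson and B\'enilan \cite{AB} can be carried out in that dimension.

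\begin{lema}\label{lem:AB}
The function $t^\gamma w$ is nondecreasing in $t$, and $w^{m-1}+\kappa x^b/t$ is nondecreasing in $x$.
\end{lema}
\begin{proof}
By density we may take $u_0\in C_c^\infty(\R_+)$. We have $w_t=\mathcal Lw^m$, where
\[
\mathcal Lf=x^{-b}(x^2f_x)_x=f_{rr}+\frac{n-1}rf_r,\qquad r=\frac2bx^{b/2},\quad n=\frac{4m+2}{m+1}.
\]
For large $k$, let $w_k$ solve this equation for $1/k<x<k$, with zero Neumann conditions and datum $u_0/x^{1/m}+k^{-3}$. It is smooth, positive, and bounded uniformly in $k$. The pressure $p=\frac m{m-1}w_k^{m-1}$ and $q=\mathcal Lp$ satisfy $p_t=(m-1)pq+p_r^2$. Differentiating in $r$, we see that $q_r=0$ at both endpoints. Moreover,
\[
q_t-(m-1)p\mathcal Lq-2mp_rq_r=(m-1)q^2+2p_{rr}^2+2(n-1)\frac{p_r^2}{r^2}\ge\Big(m-1+\frac2n\Big)q^2=\frac{q^2}\gamma.
\]
The maximum principle gives $q\ge-\gamma/t$. Therefore $p_t\ge-(m-1)\gamma p/t$. Integrating from $x=1/k$ and using $\gamma=\beta(b+1)$, we also get $p_x\ge-\beta x^{1/m}/t$. These are the two assertions for $w_k$.

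To pass to the limit, let $u_k=x^{1/m}w_k$ and $g=|u_k^m-u^m|$. On a bounded time interval, $u$ vanishes near $x=k$ if $k$ is large. So $g=kw_k^m$ and $g_x=w_k^m$ at $x=k$, and Kato's inequality gives
\[
\frac d{dt}\int_{1/k}^k\Big(x-\frac1k\Big)|u_k-u|\,dx\le g\Big(\frac1k,t\Big)-\frac{w_k^m(k,t)}k\le\frac{C(u_0)}k.
\]
At $t=0$ the integral is $O(k^{b-2})$, and $b<2$. Hence $u_k\to u$ in $L^1_{\rm loc}$.
\end{proof}

Define $\M=\M(x,t)$ by $\kappa s_\M(t)^b/t=w^{m-1}+\kappa x^b/t$. Then $u(x,t)=D_{\M(x,t)}(x,t)$, that is,
\begin{equation}\label{eq:wM}
w=d_0\Big(\big(\M/M\big)^\nu-(x/s)^b\Big)^{\frac1{m-1}},\qquad\nu=(m-1)\beta b\in(0,1).
\end{equation}
By the lemma, $\M$ is nondecreasing in $x$, and $\M_0(t)=\M(0^+,t)$ is nondecreasing in $t$. In particular $u\ge D_{\M_0(t)}$, so that $\M_0\le M$. Therefore
\[
e(t)=1-\frac{w^m(0^+,t)}{d_0^m(t)}=1-\Big(\frac{\M_0(t)}M\Big)^{b/2}
\]
is nonnegative and nonincreasing. By Lemma~\ref{lem:bounds}, $Gu(t)=\int_t^\infty u^m$, and likewise for $D$. Dividing by $x$ and letting $x\to0$, we obtain
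\begin{equation}\label{eq:mass}
\mu(t)-\int_0^\infty u(x,t)\,dx=\int_t^\infty d_0^m(t')e(t')\,dt'.
\end{equation}
We estimate the left-hand side by comparison with an average of dipoles.

\begin{lema}\label{lem:average}
For all $t>0$ we have $\M_0(t)\ge M(1-C\omega(t))$. If $u_0=0$ for $x>R$, then $u(x,t)=0$ for $x\ge s_M(t+\tau(R))$, where $\tau(y)$ is defined by $s_M(\tau(y))=c_*y$.
\end{lema}
\begin{proof}
The first assertion says that $u\ge D_{M(1-C\omega)_+}$. So both pass to the limit under approximation of the data, and we may take $u_0\in C_c^\infty(\R_+)$. Let $d\pi=M^{-1}yu_0(y)\,dy$, which is a probability measure, and let
\[
P(x,t)=\int GD(x,t+\tau(y))\,d\pi(y).
\]
By Jensen's inequality,
\[
P_t=-\int D^m(x,t+\tau(y))\,d\pi\le-\Big(\int D(x,t+\tau(y))\,d\pi\Big)^m=(P_{xx})^m.
\]
Moreover $GD(x,\tau(y))\le\min\{x\mu(\tau(y)),M\}=\frac My\min\{x,y\}$, so $P(\cdot,0)\le Gu_0$. Lemma~\ref{lem:comp} gives $P\le Gu$.

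If $u_0=0$ for $x>R$, then at $x=s_M(t+\tau(R))$ we get $M=P\le Gu=M-\int(y-x)_+u(y,t)\,dy$. This is the statement on the support.

Next we divide $P\le Gu$ by $x$ and let $x\to0$. Since $\tau(y)/t=(c_*y/s)^{2m}$,
\[
\int_0^\infty u(x,t)\,dx\ge\mu(t)\int\Big(1+\frac{\tau(y)}t\Big)^{-\beta}d\pi(y)\ge\mu(t)\big(1-C\omega(t)\big).
\]
Now \eqref{eq:mass} at time $t/2$ and the monotonicity of $e$ give
\[
e(t)\big(\mu(t/2)-\mu(t)\big)\le C\mu(t/2)\,\omega(t/2)\le2C\mu(t/2)\,\omega(t).
\]
Thus $e\le C\omega$, and the bound for $\M_0$ follows.
\end{proof}

This information at $x=0$ controls the error on the whole half-line.

\begin{prop}\label{prop:above}
The upper bounds in \eqref{eq:global} and \eqref{eq:L1} hold. Moreover, for each $\theta<1$,
\begin{equation}\label{eq:theta}
|u/D-1|\le C_\theta\,\omega(t)\quad\text{for }0<x\le\theta s.
\end{equation}
\end{prop}
\begin{proof}
We have $\M\ge\M_0\ge M(1-C\omega)$. As $u$ and $D$ have the same moment,
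\[
\|u-D\|=2\|(D-u)_+\|\le2(M-\M_0)\le CM\omega.
\]
Since $a\mapsto a_+^{m/(m-1)}$ is locally Lipschitz, \eqref{eq:wM} also gives $w^m-d^m\ge-Cd_0^m\omega$ for all $x$.

Lemma~\ref{lem:AB} implies $(w^m)_x\ge-\beta u/t$. Also $\liminf_{x\to\infty}w=0$, because $\|u\|<\infty$. Integrating, we get
\begin{equation}\label{eq:tail}
w^m(x,t)-d^m(x,t)\le\frac\beta t\int_x^\infty(u-D)\,dy.
\end{equation}
For $x\ge s/2$ the right-hand side is at most $2\beta\|u-D\|/(ts)\le Cd_0^m\omega$. Taking $x=s/2$ in \eqref{eq:wM}, we find $\M(s/2,t)\le M(1+C\omega)$. By monotonicity this bound for $\M$ holds for all $x\le s/2$, and so $w^m-d^m\le Cd_0^m\omega$ there too. In view of \eqref{eq:d0}, the upper bound in \eqref{eq:global} is proved. It implies \eqref{eq:theta}, because $|u/D-1|\le|u^m/D^m-1|$.
\end{proof}

\section{Control from below}\label{sect:below}

We now show that the error is never of smaller order than $\omega$. The function $W=GD-Gu$ satisfies $|W|\le M$, $W(0,t)=0$, $W_{xx}=u-D$, and
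\[
W_t=mD^{m-1}W_{xx}+f,\qquad f=u^m-D^m-mD^{m-1}(u-D)\ge0.
\]
At the free boundary of the dipole,
\begin{equation}\label{eq:Ws}
W(s,t)=M-Gu(s,t)\ge M-Gu_0(s)=\int_0^\infty(y-s)_+u_0(y)\,dy.
\end{equation}
So $W$ is a supersolution of the linearized equation, with nonnegative boundary values. The moments
\[
J_j(t)=t\,s^{-jb}\int_0^sx^{jb-1}W(x,t)\,dx,\qquad j\ge1,
\]
turn out to satisfy a triangular system.

\begin{lema}\label{lem:moments}
Let $a_j=(m-1)\beta j(jb+1)$ and $\lambda_j=a_j+j\beta b$, so that $a_0=0$ and $1=\lambda_1<\lambda_2<\cdots$. Then, with $J_0=0$,
\begin{equation}\label{eq:J}
tJ_j'=(1-\lambda_j)J_j+a_{j-1}J_{j-1}+g_j,
\end{equation}
where $g_j=\frac t2W(s,t)+t^2s^{-jb}\int_0^sx^{jb-1}f\,dx$. In particular, $0\le g_j\le g_1$.
\end{lema}
\begin{proof}
On $[0,s]$ let $\chi=mD^{m-1}x^{jb-1}=\frac{m\kappa}t\big(s^bx^{(j-1)b+1}-x^{jb+1}\big)$. It vanishes at both endpoints. Since $m\kappa b=(m-1)\beta$,
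\[
t\chi_x(s)=-(m-1)\beta s^{jb},\qquad t\chi_{xx}=a_{j-1}s^bx^{(j-1)b-1}-a_jx^{jb-1}.
\]
Using $ts'=\beta s$ and integrating by parts twice,
\[
\frac d{dt}\int_0^sx^{jb-1}W=\frac{m\beta}ts^{jb}W(s,t)+\int_0^s\chi_{xx}W+\int_0^sx^{jb-1}f.
\]
As $m\beta=1/2$, this is \eqref{eq:J}.
\end{proof}

The first equation of the system is enough to complete the proof of Theorem~\ref{thm:1}.

\begin{prop}\label{prop:below}
The lower bounds in \eqref{eq:near}--\eqref{eq:L1} hold, and $cMt\omega\le J_1\le CMt\omega$.
\end{prop}
\begin{proof}
We have $J_1(0^+)=0$ and $J_1'\ge W(s,t)/2$. Note that $s_M(t')\le y/2$ when $t'\le t(y/2s)^{2m}$. Hence \eqref{eq:Ws} gives
\[
J_1(t)\ge\frac12\int_0^\infty\!\!\int_0^t\big(y-s_M(t')\big)_+dt'\,u_0(y)\,dy\ge4^{-m-1}Mt\,\omega(t).
\]
On the other hand $W\le\|(D-u)_+\|$, so $J_1\le t\|(D-u)_+\|=\frac t2\|u-D\|$. This proves the bounds for $J_1$ and the lower bound in \eqref{eq:L1}.

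Let $\delta\le1/2$ and $M_1=\M(\delta s,t)$. We use \eqref{eq:theta} for $x\le\delta s$, and $u\ge D_{M_1}$ for $x\ge\delta s$. This gives
\[
4^{-m-1}M\omega\le\|(D-u)_+\|\le C\delta^2M\omega+(M-M_1)_+.
\]
If $\delta=\delta(m)$ is small, it follows that $\M(x,t)\le M_1\le M(1-c\omega)$ for $x\le\delta s$. There, by \eqref{eq:wM}, $u/D\le(\M/M)^{\nu/(m-1)}\le1-c'\omega$. This is the lower bound in \eqref{eq:near}, and it implies the one in \eqref{eq:global}.
\end{proof}

The remaining equations determine the shape of the error.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Constants may now depend on $u_0$.

(i) For $\xi\in[0,1]$ put $Y(\xi,t)=tW(s\xi,t)$ and $Y_*(\xi)=tD^m(s\xi,t)$; the latter does not depend on $t$. Thus $J_j=\int_0^1\xi^{jb-1}Y\,d\xi$. The function $D^m$ solves the linearized equation and vanishes at $x=0$ and $x=s$. So the computation of Lemma~\ref{lem:moments} shows that the constants $J_j^*=\int_0^1\xi^{jb-1}Y_*\,d\xi$ satisfy \eqref{eq:J} with $g_j=0$.

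We have $t\omega(t)\to\xi_1^{-2m}M^{-m}\int x^{2m+1}u_0$. Hence the nondecreasing function $J_1$ has a finite limit, which we call $\tau_*J_1^*$. Since $J_1^*=c(m)M$, Proposition~\ref{prop:below} gives the stated size of $\tau_*$. Moreover $\int_1^\infty g_j\,dt/t\le\int_1^\infty J_1'\,dt<\infty$. As $\lambda_j>1$ for $j\ge2$, induction in \eqref{eq:J} gives $J_j\to\tau_*J_j^*$ for every $j$.

By Proposition~\ref{prop:above}, $|Y_\xi|\le ts\int|u-D|\,dx\le C$, and $Y_{\xi\xi}=ts^2(u-D)$ is bounded on $[0,\theta]$ for each $\theta<1$. Polynomials in $\xi^b$ are dense in $C[0,1]$. Therefore $Y(\cdot,t)\to\tau_*Y_*$ in $C[0,1]$ and in $C^1[0,\theta]$, and the second derivatives converge weakly on $[0,\theta]$ to $\tau_*Y_*''=\tau_*ts^2D_t$.

Let $h(\xi,t)=t\big((\M(s\xi,t)/M)^\nu-1\big)$. It is nondecreasing in $\xi$ and, by \eqref{eq:theta}, bounded on $[0,\theta]$. On that interval,
\[
t\Big(\frac uD-1\Big)=\frac{h}{(m-1)(1-\xi^b)}+O\Big(\frac1t\Big),\qquad\frac{tD_t}D=\frac{\xi^b-(m-1)\gamma}{(m-1)(1-\xi^b)}.
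\]
So $h(\cdot,t)$ converges weakly to $h_*(\xi)=\tau_*(\xi^b-(m-1)\gamma)$. By monotonicity it converges at each $\xi\in(0,1)$.

To treat $\xi=0$, note that \eqref{eq:mass} and the convergence of $Y_\xi(0,t)$ give $\int_t^\infty d_0^me=W_x(0,t)\sim\tau_*d_0^m(t)$. The integrand is monotone and $d_0^m=ct^{-m\gamma}$, so this relation may be differentiated. We get $te(t)\to m\gamma\tau_*$, which means $h(0^+,t)\to h_*(0)$. Since $h$ is monotone and $h_*$ is continuous, the convergence is uniform on $[0,\theta]$. Hence
\begin{equation}\label{eq:second}
t^{2+\beta}\big(u^m-D^m-\tau_*\partial_tD^m\big)/x\to0
\end{equation}
uniformly for $0<x\le\theta s$.

Since $(m-1)\gamma=1-\beta b<1$, we have $h_*(\theta)>0$ for $\theta$ near $1$. Then, for large $t$,
\begin{equation}\label{eq:front}
\M(x,t)\ge M(1+c/t)\quad\text{for }x\ge\theta s.
\end{equation}
In this region $u\ge D$, and \eqref{eq:tail} gives $0\le w^m-d^m\le-\beta Y_\xi(\theta,t)/(t^2s)$. Now $Y_*'(1)=0$, and $\partial_tD^m$ is continuous and vanishes for $x\ge s$. Letting $t\to\infty$ and then $\theta\to1$, we see that \eqref{eq:second} is uniform in $x>0$. Finally, $D^m(t)+\tau_*\partial_tD^m(t)$ may be replaced by $D^m(t+\tau_*)$, because $a\mapsto a_+^{m/(m-1)}$ is $C^1$.

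(ii) By Lemma~\ref{lem:average}, $u(x,t)=0$ for $x\ge s_M(t+\tau(R))$. At that point $\M=M(1+\tau(R)/t)^{1/(m-1)}$. The monotonicity of $\M$ and the bound for $\M_0$ give $D_{M-C/t}\le u\le D_{M+C/t}$, and the upper bound follows from \eqref{eq:dipole}. For the lower bound, \eqref{eq:near} gives $|w-d|\ge cd_0/t$ at $x=\delta s$, while \eqref{eq:wM} and \eqref{eq:front} give $|w-d|\ge cd_0t^{-1/(m-1)}$ at $x=s$. At both points $1+x\sim x$, and $d_0=ct^{-\gamma}$.
\end{proof}

\section{Sign changes and half-spaces}\label{sect:H}

We turn to Theorem~\ref{thm:3}. Lemma~\ref{lem:AB} is no longer available. We replace it by a local estimate, and we replace the averaged dipole by a pair of barriers. As before, $D=D_M$. The first step is convergence without a rate; compare \cite{HV,KV}.

\begin{lema}\label{lem:conv}
If $\|u_0\|<\infty$ and $M>0$, then $\|u(t)-D(t)\|\to0$.
\end{lema}
\begin{proof}
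Let first $0\le u_0\in C_c^\infty(H)$ and $0<\ep<M$. By \eqref{eq:far} and \eqref{eq:GD}, outside some $B_R$ we have, for all $\tau>0$,
\[
GD_{M-\ep}(\tau)\le Gu_0,\qquad Gu(\tau)\le GD_{M+\ep}(1).
\]
In $B_R$ the right-hand sides are at least $cx_1$. So by Lemma~\ref{lem:bounds} both inequalities hold in $H$ if $\tau$ is large. Lemma~\ref{lem:comp} then gives $GD_{M-\ep}(t+\tau)\le Gu(t)\le GD_{M+\ep}(t+1-\tau)$ for $t\ge\tau$.

Let $u_T$ be the rescaling \eqref{eq:scaling}. It follows that $Gu_T\to GD$ pointwise as $T\to\infty$, and hence $\int_{t_1}^{t_2}u_T^m\,dt\to\int_{t_1}^{t_2}D^m\,dt$ for $0<t_1<t_2$. By \eqref{eq:BC} and the continuity of $D$, $u_T(1)\to D(1)$ pointwise. Scheff\'e's lemma gives convergence in norm. By contraction, the result extends to all nonnegative data.

In general, $n(t)=\|u_-(t)\|$ is nonincreasing and $\|u_+(t)\|=M+n(t)$. Let $v^\pm$ be the solutions equal to $u_\pm(T)$ at time $T$. For $t\ge T$ we have $u_\pm\le v^\pm$ and $\|v^\pm-u_\pm\|=n(T)-n(t)$. Since $\min\{u_+,u_-\}=0$,
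\[
\|\min\{v^+,v^-\}(t)\|\le2\big(n(T)-n(t)\big).
\]
As $t\to\infty$, the left-hand side tends to $\|\min\{D_{M+n(T)},D_{n(T)}\}\|=n(T)$. Letting now $T\to\infty$, we find $n(T)\to0$. To conclude, note that $\limsup_{t\to\infty}\|u-D\|\le\|u(T)-v^+(T)\|+n(T)=2n(T)$.
\end{proof}

The profile is not explicit if $N\ge2$, so we have to check its regularity near the origin. In the variable $X$ of Section~\ref{sect:prelim}, the function $w=u/x_1^{1/m}$ solves
\begin{equation}\label{eq:lifted}
|z|^{-\sigma}w_t=\Delta_Xw^m.
\end{equation}

\begin{lema}\label{lem:profile}
We have $\rho_M>0$, and $\Phi=F_M^m/x_1$ is Lipschitz in $\{|X|<\rho\}$ for each $\rho<\rho_M$.
\end{lema}
\begin{proof}
In $B_1$ we have $\int_1^LD^m\,dt=GD(1)-GD(L)\ge(c-CL^{-N\beta})x_1$. For large $L$, \eqref{eq:BC} gives $D^m(L)\ge c'x_1$ in $B_1$. Thus $\rho_M>0$.

In each ball of radius $\rho<\rho_M$, $\Phi$ lies between two positive constants. For $z\ne0$ it is smooth and satisfies
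\[
\Delta\Phi=-|z|^{-\sigma}\big(\gamma\Phi^{1/m}+\beta X\cdot\nabla\Phi^{1/m}\big),\quad\text{so}\quad|\Delta\Phi|\le C|z|^{-\sigma}(1+|\nabla\Phi|).
\]
Interior estimates on balls of radius comparable to $|z|$ give $|\nabla\Phi|\le C/|z|$ locally. The set $\{z=0\}$ has codimension three, so the equation holds across it in the sense of distributions.

Suppose that $|\nabla\Phi|\le C|z|^{-a}$ in a ball, with $0<a\le1$. Then $\Phi$ is a harmonic function plus the Newtonian potential of a function bounded by $C|z|^{-a-\sigma}$. Hence, in any smaller ball, $|\nabla\Phi|\le C|z|^{-a'}$ for each $a'\ge0$ with $a'>a+\sigma-1=a-\frac1m$. After finitely many steps we reach $a'=0$.
\end{proof}

We can now pass from potentials to the relative error without any loss in the rate.

\begin{lema}\label{lem:local}
Let $\rho<\rho_M$, and let $u,v$ be solutions with $\|u_0\|,\|v_0\|\le A$. Then
\[
\sup_{B_\rho}\Big|\frac{u(1)}{D(1)}-1\Big|\le C\Big(\sup_{1/2\le t\le1}[Gv(t)-GD(t)]+\|u_0-v_0\|\Big),
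\]
where $C=C(m,N,M,A,\rho)$.
\end{lema}
\begin{proof}
Choose $\rho'>\rho$ and $t_0\in[1/2,1)$ with $\rho'<\rho_Mt_0^\beta$. We work in $Q=\{|X|<\rho'\}\times(t_0,1]$, and put $d\varpi=|z|^{-\sigma}dX$, so that $dX\le C\,d\varpi$. Let $w,\tilde w,d$ be $u,v,D$ divided by $x_1^{1/m}$. In $Q$ they are bounded, and $d$ is Lipschitz and bounded away from zero. Their $m$-th powers belong to $L^2_tH^1_X$, because $\int|\nabla_X(g/x_1)|^2dX=4\pi\int|\nabla g|^2dx$ for $g\in H_0^1(H)$. Equation \eqref{eq:lifted} holds weakly in $Q$, since $\{z=0\}$ has zero capacity. Below, $\zeta$ denotes a smooth cutoff vanishing near the parabolic boundary of $Q$.

\emph{Step 1.} Let $Z=(Gv-GD)/x_1$ and $\eta=\sup_Q|Z|$. We have $Z_t=d^m-\tilde w^m$ and $\Delta Z=|z|^{-\sigma}(d-\tilde w)$. Thus $|Z_t|\le C|\tilde w-d|$ and $Z_t\Delta Z\ge c|z|^{-\sigma}(\tilde w-d)^2$. Set
\[
I_1=\iint\zeta^4(\tilde w-d)^2\,d\varpi\,dt,\qquad I_2=\iint\zeta^2|\nabla Z|^2\,dX\,dt.
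\]
We integrate by parts, dropping a nonpositive term at $t=1$:
\begin{align*}
cI_1&\le-\frac12\iint\zeta^4\partial_t|\nabla Z|^2-4\iint\zeta^3Z_t\nabla\zeta\cdot\nabla Z\le CI_2+C(I_1I_2)^{1/2},\\
I_2&=-\iint\zeta^2Z\Delta Z+\frac12\iint Z^2\Delta\zeta^2\le C\eta I_1^{1/2}+C\eta^2.
\end{align*}
Hence $I_1\le C\eta^2$. Also $\int|w-\tilde w|\,d\varpi=4\pi\|u-v\|\le4\pi\|u_0-v_0\|$. So, in any smaller cylinder, the $L^1(d\varpi\,dt)$ norm of $w-d$ is at most $C(\eta+\|u_0-v_0\|)$.

\emph{Step 2.} Let $q=w/d$ and $f=q^m-1$. As $q$ is bounded, $|f|$ and $|q-1|$ are comparable. Both $w$ and $d$ solve \eqref{eq:lifted}, so
\[
|z|^{-\sigma}d^{m+1}q_t=\operatorname{div}(d^{2m}\nabla f)+|z|^{-\sigma}d^md_t\,(q^m-q),\qquad|q^m-q|\le C|f|.
\]
We test with $\zeta^2|f|^{p-2}f$, $p\ge2$, using the usual chain rule for weak solutions. The time derivative acts on $\Psi_p(q)=\int_1^q|r^m-1|^{p-2}(r^m-1)\,dr$. This satisfies $\frac cp|f|^p\le\Psi_p(q)\le C|f|^p$, with $c,C$ independent of $p$; no positive lower bound for $q$ is needed. We obtain
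\[
\sup_t\int\zeta^2|f|^pd\varpi+\iint\big|\nabla(\zeta|f|^{p/2})\big|^2dX\,dt\le Cp^2\iint\big(\zeta^2+|\nabla\zeta|^2+|\zeta\zeta_t|\big)|f|^pd\varpi\,dt.
\]
Interpolating between Hardy's inequality in $z$ and Sobolev's inequality in $\R^{N+2}$ gives $\|g\|_{L^{2(N+b)/N}(d\varpi)}\le C\|\nabla g\|_{L^2(dX)}$. The exponent is larger than $2$, so Moser's iteration applies. It bounds $\sup|f|$ in a cylinder by the $L^2(d\varpi\,dt)$ norm in a larger one, times a negative power of the gap between them. The standard interpolation and absorption argument replaces $L^2$ by $L^1$, and Step~1 concludes the proof.
\end{proof}

The last ingredient says that a localized perturbation of size $\ep$ of the potential becomes, after a fixed time, a time shift of size $O(\ep)$.

\begin{lema}\label{lem:barrier}
Given $K\ge1$, there are $L_0\ge2$ and $C_0,\ep_0>0$, depending only on $m,N,M,K$ and with $C_0\ep_0\le1/2$, such that the following holds. Let $M'\ge M/2$, $|\tau|\le1/2$ and $0\le\ep\le\ep_0$. Let $S$ be as in Lemma~\ref{lem:comp}, and let $v$ be a compactly supported solution. If
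\[
Gv(1)\le GD_{M'}(1+\tau)+\ep x_1\mathbf 1_{B_K}+S,
\]
then $Gv(t)\le GD_{M'}(t+\tau-C_0\ep)+S$ for $t\ge L_0$. If instead
\[
Gv(1)\ge GD_{M'}(1+\tau)-\ep x_1\mathbf 1_{B_K}-S,
\]
then $Gv(t)\ge GD_{M'}(t+\tau+C_0\ep)-S$ for $t\ge L_0$.
\end{lema}
\begin{proof}
Let $0\le\zeta\le1$ be a smooth radial cutoff, equal to $1$ in $B_K$ and to $0$ outside $B_{2K}$. Let $h=x_1\zeta^k$, with an integer $k$ such that $(k-2)m\ge k$. Then $|\Delta h|\le Cx_1\zeta^{k-2}\le Ch^{1/m}$. Since $\rho_{M/2}>0$, we can fix $L_0\ge2$ and $c_0>0$ such that
\begin{equation}\label{eq:absorb}
D_{M'}^m(t)\ge D_{M/2}^m(t)\ge c_0h\quad\text{for }|t-L_0|\le1.
\end{equation}
For $\ep$ of either sign and $1\le t\le L_0$, consider
\[
P(t)=GD_{M'}(\vartheta(t))+\ep th,\qquad\vartheta(t)=t+\tau-\ep\Lambda(t-1).
\]
Writing $\tilde D=D_{M'}(\vartheta(t))$, we have
\[
P_t-(\Delta P)^m=\ep(\Lambda\tilde D^m+h)+(\tilde D-\ep t\Delta h)^m-\tilde D^m.
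\]
By Young's inequality, if $\Lambda$ is large and $|\ep|$ is small,
\[
\big|(\tilde D-\ep t\Delta h)^m-\tilde D^m\big|\le C|\ep|L_0\tilde D^{m-1}h^{1/m}+C|\ep|^mL_0^mh\le|\ep|(\Lambda\tilde D^m+h).
\]
So $P$ is a supersolution for $\ep\ge0$ and a subsolution for $\ep\le0$.

Put $C_0=\Lambda(L_0-1)+L_0/c_0$, and decrease $\ep_0$ so that $C_0\ep_0\le1/2$. Under the first hypothesis, Lemma~\ref{lem:comp} gives $Gv(L_0)\le P(L_0)+S$. By \eqref{eq:absorb} and $\partial_tGD_{M'}=-D_{M'}^m$, we have $P(L_0)\le GD_{M'}(L_0+\tau-C_0\ep)$. A second application of Lemma~\ref{lem:comp} proves the first statement. The other follows in the same way, with $-\ep$ in place of $\ep$.
\end{proof}

We now add the initial datum one scale at a time.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $\delta=\min\{1,\rho/4\}$, and let $v_T$ be the solution with datum $u_0\mathbf 1_{B_{\delta T^\beta}}$. Then
\begin{equation}\label{eq:trunc}
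\|u_0-v_T(0)\|\le C\Omega(T).
\end{equation}
The function $\Omega$ is positive and decreases to zero, and $t^{\ell\beta}\Omega(t)$ is nondecreasing. By Lemma~\ref{lem:bounds}, there is $K\ge2$ such that $v_T(t)$ and $D_{2M}(t)$ vanish outside $B_{KT^\beta}$ for $t\le2T$. We use Lemma~\ref{lem:barrier} with this $K$. Set
\[
E(T)=T^{N\beta}\,[Gv_T(T)-GD(T)].
\]
After the scaling \eqref{eq:scaling}, inequality \eqref{eq:G} gives $E(T)\le Cr^b+Cr^{-N}\|v_T(T)-D(T)\|$ for every $r>0$. So $E$ is bounded, and $E(T)\to0$ by Lemma~\ref{lem:conv} and \eqref{eq:trunc}.

\smallskip
\emph{The case $N=1$.} Let $T_j=L_0^j$ and $v_j=v_{T_j}$. Let $M_j$ be the moment of $v_j$, and $\ep_j=\|v_j(0)-v_{j-1}(0)\|$. Then $M_j\to M$ and $\ep_j\to0$. We claim that, for a large $j_0$ and all $j\ge j_0$,
\begin{equation}\label{eq:sandwich}
GD_{M_j}(t+\tau_j)\le Gv_j(t)\le GD_{M_j}(t-\tau_j),\qquad t\ge T_{j+1},
\end{equation}
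where $0\le\tau_j\le T_j$, and $\tau_j=\tau_{j-1}+C\ep_jT_j$ for $j>j_0$.

We will use that $[Gg]\le\int|g|\,dx$. Since the dipoles are ordered, this and \eqref{eq:d0} give
\begin{equation}\label{eq:LipM}
[GD_{M'}(t)-GD_{M''}(t)]\le C|M'-M''|\,t^{-\beta},\qquad M',M''\in[M/2,2M].
\end{equation}
Note also that $Gv_j(T_j)$ and $GD_{M_j}(t)$, $t\le2T_j$, all equal $M_j$ for $x\ge KT_j^\beta$.

For $j=j_0$, the claim follows from $E\to0$, \eqref{eq:LipM} and the rescaled Lemma~\ref{lem:barrier} with $\tau=0$ and $S=0$. Assume it for $j-1$. By \eqref{eq:Gdiff}, $[Gv_j(t)-Gv_{j-1}(t)]\le C\ep_jT_j^{-\beta}$. Together with \eqref{eq:LipM}, this yields
\[
Gv_j(T_j)\le GD_{M_j}(T_j-\tau_{j-1})+C\ep_jT_j^{-\beta}x\,\mathbf 1_{\{x<KT_j^\beta\}},
\]
and the analogous lower bound. Since $\tau_{j-1}\le T_j/2$, the rescaled Lemma~\ref{lem:barrier} gives \eqref{eq:sandwich}. Moreover $\tau_j\le(\frac12+C\ep_j)T_j\le T_j$ if $j_0$ is large. The claim is proved.

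Summing the increments,
\[
\tau_j\le\tau_{j_0}+C\int_0^{\delta T_j^\beta}x^{2m+1}|u_0|\,dx\le CT_j\Omega(T_j).
\]
Let $2T_{j+1}\le t\le2T_{j+2}$ and $t/2\le t'\le t$. By \eqref{eq:sandwich} and \eqref{eq:LipM},
\[
t^\beta[Gv_j(t')-GD(t')]\le C\tau_j/t+C|M_j-M|\le C\Omega(T_j)\le C\Omega(t).
\]
The estimate now follows from \eqref{eq:trunc} and the rescaled Lemma~\ref{lem:local} with $v=v_j$.

\smallskip
\emph{The case $N\ge2$.} Let $L\ge2L_0$, and let $T$ be so large that $E(T)\le\ep_0$. The constants $C$ below do not depend on $L$ or $T$. Rescale so that time $T$ becomes time $1$. For $|x|\ge K$ we have $Gv_T(1)=Gv_T(0)$ and $GD(1)=M\Pi$. Hence \eqref{eq:far} and \eqref{eq:trunc} give
\[
|Gv_T(1)-GD(1)|\le E(T)\,x_1\mathbf 1_{B_K}+S,\qquad S=C\Omega(T)\min\{x_1,\Pi\}.
\]
The function $S$ is superharmonic. By Lemma~\ref{lem:barrier},
\[
[Gv_T(t)-GD(t)]\le CE(T)\,t^{-1-N\beta}+C\Omega(T),\qquad t\ge L_0.
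\]
Rescale again, so that the original time $LT$ becomes time $1$. Then
\[
\sup_{1/2\le t\le1}[Gv_T(t)-GD(t)]\le C\eta,\qquad\eta=L^{-1}E(T)+L^{N\beta}\Omega(T).
\]
We apply Lemma~\ref{lem:local}, with $v=v_T$, to each of $u$, $v_T$ and $v_{LT}$. At time $1$, all three differ from $D$ by at most $C\eta D$ in $B_\rho$.

Let $g=v_{LT}(1)-v_T(1)$. We have $|g|\le C\eta x_1^{1/m}$ in $B_{4\delta}$ and $\|g\|\le C\eta$. So \eqref{eq:G} gives $|Gg|\le C\eta x_1$ in $B_{2\delta}$. Outside $B_{2\delta}$ the same bound follows from \eqref{eq:Gdiff} and \eqref{eq:G}, because the two data vanish outside $B_\delta$. We have proved that, in the original variables,
\begin{equation}\label{eq:rec}
E(LT)+\sup_{B_{\rho(LT)^\beta}}\Big|\frac{u(LT)}{D(LT)}-1\Big|\le\frac{C_1}LE(T)+C_1L^{N\beta}\Omega(T).
\end{equation}
Since $\beta<1$, we can fix $L$ with $C_1L^{\beta-1}\le1/2$. Using $\Omega(T)\le L^\beta\Omega(LT)$, we get
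\[
\frac{E(LT)}{\Omega(LT)}\le\frac12\,\frac{E(T)}{\Omega(T)}+C_1L^{(N+1)\beta}
\]
for all large $T$. Thus $E/\Omega$ is bounded, and \eqref{eq:rec} gives the estimate.

\smallskip
\emph{Optimality.} For $N=1$ it follows from \eqref{eq:near}. For $N\ge2$, let $e_2$ be the second coordinate vector and take $u(x,t)=D(x-e_2,t+1)$. At $x=\xi t^\beta$, with $\xi\in B_\rho$,
\[
\frac uD-1=-t^{-\beta}\,\frac{\partial_2F_M(\xi)}{F_M(\xi)}+o(t^{-\beta}).
\]
Where $F_M$ is positive it solves an analytic elliptic equation, so it is analytic there. If $\partial_2F_M$ vanished in $B_\rho$, then $F_M$ would be a positive constant along a whole line. This contradicts the compactness of its support.
\end{proof}

\end{document}
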